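# The Complete Matter Spectrum from Toric Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a finite rule for the charged hypermultiplets of F-theory on a flat genus one fibered Calabi–Yau hypersurface in a toric variety. It treats all sixteen fiber polygons and all untwisted tops at once, and it includes the U(1) and discrete charges. Matter charged under the tops is read from edge lengths, mixed areas and interior points of faces of the Newton polyhedron. The remaining matter is given by closed formulae in the triple intersection numbers. The rule separates spectra that have the same anomalies, and it needs no mirror map.

**Contents**

1. Introduction
2. Some Facts about Toric Fibrations
3. Determining the Matter Content
4. Examples
5. Discussion

## 1. Introduction

Much of what is known about six-dimensional F-theory vacua comes from the duality

$$\mathrm{F}[X]\ \text{on}\ S^1=\mathrm{M}[X], \tag{1.1}$$

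where $X\to B$ is a genus one fibered Calabi–Yau threefold. When $X$ is a toric hypersurface, the gauge algebra is visible in the "tops" of a reflexive polyhedron [2,3]. Candelas, Perevalov and Rajesh [1] obtained the charged matter by inserting the intersection numbers of $B$ into the anomaly equations. That method does not see abelian or discrete charges, and it leaves some nonabelian multiplicities free. For example, $SU(6)$ on a rational curve of self-intersection $n$ may have

$$\tfrac r2\,\mathbf{20}+(n+2-r)\,\mathbf{15}+(16+2n+r)\,\mathbf 6, \tag{1.2}$$

and the anomalies do not fix $r$.

Later work has taken three routes.

- Klevers et al. [5] found the spectra for the sixteen fiber polygons without tops. Particular families of tops were then analysed one at a time [6,7].
- Grimm, Kapfer and Keitel [8] recovered full spectra in examples by matching Chern–Simons terms. Without a section, the matching equations were found in general to be fewer than the unknowns [9].
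- Kashani-Poor [10] and Oehlmann and Schimannek [11] read the matter from Gopakumar–Vafa (GV) invariants. These are computed by expanding the mirror map to a chosen degree.

The fibrations in the Kreuzer–Skarke list have now been enumerated, and there are more than two billion [4]. We know of no finite formula for their matter that is uniform in the fiber and the tops.

The aim of this paper is to derive one, under the hypotheses of §2. That singular fibers of ruled divisors carry matter is well known [12,13], and Theorem 1 puts this into a form that fixes every multiplicity. The main new results are the other two theorems. Theorem 2 lists the relevant fibers for an arbitrary top. Theorem 3 shows that tops never create new singlet charges, and solves for the singlet multiplicities, with or without a section.

In §2 we fix notation and hypotheses. The rule is derived in §3 and applied in §4. Its limits are discussed in §5.

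## 2. Some Facts about Toric Fibrations

Let $\nabla\subset V_{\mathbb R}$ be a four-dimensional reflexive polyhedron with dual $\Delta$. Suppose that a lattice plane through the origin cuts $\nabla$ in a reflexive polygon $F$, and let $p$ be the projection along this plane.

Let $Y$ be a projective simplicial toric variety whose rays are generated by boundary lattice points of $\nabla$. We include all those in $F$ and all those not interior to facets. Let $X\subset Y$ be a generic anticanonical hypersurface.

For a ray $v$, write $D_v$ for its divisor and put $S_v=X\cap D_v$. On the open orbit of $D_v$, the surface $S_v$ is cut out by a generic Laurent polynomial $f_v$. Its Newton polytope is the face $\Theta_v$ of $\Delta$ on which $v$ takes the value $-1$.

We assume the following.

- **(H1)** The map $p$ induces a morphism from $Y$ to a smooth toric surface $B$, the threefold $X$ is smooth, and $\pi:X\to B$ is flat.
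- **(H2)** $X$ contains no torus-invariant surface, and $S_v$ is smooth whenever $\pi(S_v)$ is a curve.
- **(H3)** Over each toric curve of $B$, the general fiber has a component of multiplicity one that is fixed by monodromy.

If $-K_Y$ is nef, then (H2) and the smoothness of $X$ are automatic [14]. We do not require nefness, since many bases call for more general fans [4,15]. Condition (H3) excludes twisted affine algebras, and it holds whenever there is a section.

The general fiber $Y_F$ of $Y\to B$ is a smooth toric surface with $-K$ nef and $3\le K^2\le9$. The class of the fiber of $\pi$ is $f=-K_{Y_F}$.

Call $v$ *vertical* if $p(v)\neq0$. Let $b_i$ be the rays of $B$ and $B_i$ their curves. The points with $p(v)=k_vb_i$, $k_v>0$, form the top over $B_i$, and

$$\pi^*B_i=\sum_v k_vS_v. \tag{2.1}$$

By flatness, every nonempty vertical $S_v$ occurs in one of these sums.

If two or more terms of (2.1) are nonempty, the Kodaira fiber is reducible. Each of these surfaces is then ruled over a smooth, possibly disconnected, curve $C$. The class $\alpha$ of the ruling satisfies $S\cdot\alpha=-2$. The same holds for a nonempty $S_v$ with $v$ interior to an edge of $F$, which gives a gauge factor on a non-toric curve. We call all these surfaces *ruled divisors*.

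Write $\ell$ for lattice length and $\ell^*$ for the number of interior lattice points. We use three standard results [16,17].

- **(T1)** Take a generic Laurent polynomial with Newton polytope $\Theta$, and a smooth fan refining the normal fan of $\Theta$. The closure of the zero set is smooth. It meets each orbit transversally, in the zero set of the terms on the corresponding face. It is irreducible if $\dim\Theta\ge2$, and has $\ell(\Theta)$ disjoint components if $\Theta$ is a segment. In two variables, a polygon $\Theta$ gives a curve of genus $\ell^*(\Theta)$.
- **(T2)** Two generic polynomials with Newton polygons $\Theta_0,\Theta_1$ have exactly
$$\mathrm{MV}(\Theta_0,\Theta_1)=\mathrm{Area}(\Theta_0+\Theta_1)-\mathrm{Area}(\Theta_0)-\mathrm{Area}(\Theta_1)$$
common zeros in $(\mathbb C^*)^2$, all simple.
- **(T3)** A lattice polygon without interior lattice points either has width one or is equivalent to $2\Delta_2$, twice the unit triangle.

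## 3. Determining the Matter Content

### 3.1 The physical input

We record a class $w$ of curves in the fibers by the numbers $D_v\cdot w$. Modulo $f$, such a class is a weight of the six-dimensional gauge group, including its U(1) and discrete charges.

Let $J$ be a rational combination of the $D_v$ that is ample on the fibers of $Y\to B$. For $w\notin\mathbb Zf$ with $J\cdot w\geq0$, let $n_w$ be the sum of the genus zero GV invariants of the classes on $X$ with image $w$. Put $n_{-w}=n_w$.

We take three standard consequences of (1.1) as given.

**(D1)** Let $\mathcal H$ be the hypermultiplet representation. Then $n_w$ is the multiplicity of $w$ in $\mathcal H\oplus\bar{\mathcal H}$ minus twice its multiplicity in the adjoint [10,11]. It is therefore unchanged by flops over $B$, by $w\mapsto w+f$, and by the Weyl reflections

$$\sigma_S(w)=w+(S\cdot w)\,\alpha .$$

The same invariances hold for the individual GV invariants. Each of these is a virtual count of stable one-dimensional sheaves with $\chi=1$ [18].

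**(D2)** Consider a wall of the Kähler cone [12,13].

- If it contracts only disjoint $(-1,-1)$-curves, each contributes 1 to its own class.
- If it contracts a smooth ruled surface $S\to C$ whose reducible fibers have two components, then $n_\alpha=-\chi(C)$, and each such component contributes 1 to its own class.

In both cases every other class on the wall has $n_w=0$.

**(D3)** The cubic form of $X$ equals the five-dimensional Chern–Simons coupling [8,9,13]. With $d=J\cdot f$, this can be written

$$4d\,J^3=3(\pi_*J^2)^2+d^4K_B^2-\tfrac12\sum_{0<J\cdot w<d}n_w\,(J\cdot w)^2(d-J\cdot w)^2 . \tag{3.1}$$

To obtain this form, note that the classical part of $J^3$ is $3(\pi_*J^2)^2/4d$. A hypermultiplet of mass $x\in(0,d)$ contributes, with its Kaluza–Klein tower and after zeta regularisation,

$$\tfrac12\sum_{k\in\mathbb Z}|x+kd|^3=-\frac{x^2(d-x)^2}{4d}+\frac{d^3}{120}.$$

A vector multiplet contributes the opposite amount. The mass-independent terms of all the fields add up to $d^3(H-V-T-3)/120=d^3K_B^2/4$.

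Suppose that the toric divisors span $H^2(X)$, as in the examples of [1]. Then the $n_w$, together with the $h^{2,1}+1$ hypermultiplets of weight zero, give the whole spectrum. Otherwise they give its restriction to the subgroup seen by the toric divisors.

### 3.2 Matter charged under the tops

Let $S\to C$ be a ruled divisor. A *$(-1)$-class* is an integral combination $e$ of components of one fiber with $e^2=K_S\cdot e=-1$. If the fiber is obtained by $k$ blow-ups with total transforms $E_j$, it has exactly $2k$ such classes, namely $E_j$ and $\alpha-E_j$.

Let $\mu_S(w)$ be the number of $(-1)$-classes with image $w$. Say that $w$ *crosses* $S$ if $J\cdot w>0>J\cdot\sigma_S(w)$. Both $\alpha$ and all the $(-1)$-classes cross $S$.

**Theorem 1.**

*(a) If $w$ crosses $S$, then $n_w=-\chi(C)$ for $w=\alpha$, and $n_w=\mu_S(w)$ otherwise.*

*(b) Suppose that $n_w\ne0$ and that $D_v\cdot w\neq0$ for some vertical $v$. Then $w$ is, up to sign, in the Weyl orbit of a class that crosses a vertical ruled divisor.*

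These weights therefore form the orbits of the classes $\pm\alpha$ and $\pm e$. An orbit that is found several times receives the same multiplicity each time; the values are not added.

*Proof.* (a) A crossing class has $S\cdot w<0$. Put $s_w=J\cdot w/|S\cdot w|$, so that $0<s_w<J\cdot\alpha$. The map $w\mapsto-\sigma_S(w)$ fixes $\alpha$ and preserves $n_w$ and $\mu_S(w)$. It replaces $s_w$ by $J\cdot\alpha-s_w$. So we may assume $s_w\le s_*=J\cdot\alpha/2$.

Follow the ray $J_s=J+sS$. Suppose that it first meets a wall at some $s<s_*$. A curve $\Gamma$ contracted there has $S\cdot\Gamma<0$, so it lies in a fiber of $S$. It is not a whole fiber, since $J_s\cdot\alpha>0$. Hence $\Gamma^2<0$ and $K_S\cdot\Gamma=S\cdot\Gamma<0$. Thus $\Gamma$ is a $(-1)$-curve of $S$, with normal bundle $\mathcal O(-1)^{\oplus2}$ in $X$.

Two such curves are disjoint, because otherwise they would make up a whole fiber. Flop them. This replaces $S$ by its blow-down, which is again smooth and ruled. Curve classes on the blow-down are identified with their total transforms.

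We repeat this step until we reach $s_*$, which takes finitely many flops. At $s_*$ the components of a fiber have non-negative volumes with sum zero, so all of them are contracted. As before, each component of a reducible fiber is a $(-1)$-curve, so there are exactly two.

The $(-1)$-classes of the original surface are now all accounted for:

- the flopped classes $e$, which have $s_e<s_*$;
- their complements $\alpha-e$, which have $s_{\alpha-e}>s_*$;
- the components that remain at the end, which have $s_e=s_*$.

The class $w$ has volume zero at $s=s_w$. If this point is interior to a Kähler cone, then $n_w=\mu_S(w)=0$. Otherwise (D2) gives the stated value.

(b) Choose the sign so that $J\cdot w>0$. By (2.1), $\sum_vk_vS_v\cdot w=0$ on each top. Some ruled divisor $S$ in the top of $v$ therefore has $S\cdot w<0$. Reflecting in it lowers $J\cdot w$ by at least $J\cdot\alpha$.

The new class still pairs non-trivially with $S$, so the step can be repeated. The volume is never zero, because $n_w\neq0$. It therefore becomes negative after finitely many steps, and the class just before that step crosses. ∎

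### 3.3 The $(-1)$-classes from the polyhedron

Fix a vertical ruled divisor $S=S_v$ over $B_i$ and put $\Theta=\Theta_v$. Let $t$ be the toric coordinate on $B_i$, and write

$$f_v=\sum_m c_m(t)\,x^{m_1}y^{m_2}.$$

Let $Q$ be the projection of $\Theta$ to the $m$-plane. For a vertex $m$ of $Q$, let $\ell_m$ be the length of the part of $\Theta$ above $m$. Let $Q_m$ be the convex hull of the other exponents that occur.

Choose a smooth projective fan in $V/\mathbb Zv$ that refines the star of $v$ and the normal fans of $\Theta$ and of all the $Q_m$. If $Q$ is a segment, take $f_v$ independent of $y$, and let the fan project onto a smooth fan for the variables $(x,t)$ that refines the normal fan of $\Theta$. Let $\tilde S$ be the closure of $f_v=0$. It is smooth and maps birationally onto $S$.

For a ray $r$, let $\Theta^r$ be the face on which $r$ is minimal, and let $\tau(r)$ be the order of $t$ along $D_r$. By (T1), the boundary curve $\Gamma_r=\tilde S\cap D_r$ is

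- empty if $\Theta^r$ is a point;
- a union of $\ell(\Theta^r)$ disjoint lines if $\Theta^r$ is a segment;
- irreducible if $\Theta^r$ is a polygon.

For adjacent rays, $\Gamma_r$ and $\Gamma_{r'}$ meet in $\ell(\Theta^r\cap\Theta^{r'})$ points. The self-intersection of a component $\Gamma$ follows from $\sum_r(\Gamma\cdot D_r)\,r=0$.

The class of any curve $\Gamma\subset\tilde S$ is found as follows. Write each ray as $r=\sum_uc_{ru}\,u \bmod v$, where the $u$ lie in a common cone with $v$. Pulling back $D_u$ gives

$$D_u\cdot[\Gamma]=\sum_rc_{ru}\,(\Gamma\cdot D_r)\qquad(u\ne v). \tag{3.2}$$

The number $D_v\cdot[\Gamma]$ is then fixed by $\sum_u(D_u\cdot[\Gamma])\,u=0$.

**Theorem 2.** *Suppose that $Q$ is a segment. Then $-\chi(C)$ equals $2\ell^*(\Theta)-2$ if $\Theta$ is a polygon, and $-2\ell(\Theta)$ if $\Theta$ is a segment. Every reducible fiber of $\tilde S$ is a connected component of the union of those $\Gamma_r$ with $r$ not along the $y$-axis.*

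*Otherwise $C=\mathbb P^1$, the polygon $Q$ has width one or is $2\Delta_2$, and all reducible fibers are among the following.*

*(a) The fibers over $t=0$ and $t=\infty$. They consist of the $\Gamma_r$ with $\tau(r)>0$ and $\tau(r)<0$ respectively, with multiplicities $|\tau(r)|$.*

*(b) For each vertex $m$ of $Q$, the $\ell_m$ fibers over the zeros of $c_m$. Each contains one component of every $\Gamma_r$ with $\tau(r)=0$ and $Q^r=\{m\}$, with multiplicity $\min_{m'\in Q_m}\langle m'-m,r\rangle$. The rest of the fiber is a generic curve with Newton polytope $Q_m$.*

*(c) Suppose that $Q$ lies between two parallel sides of positive length at distance one. Write $f_v=A(x,t)+yA'(x,t)$, with Newton polygons $\Theta_0,\Theta_1$ for $A,A'$. Let $\lambda$ be the class of a general line in the $y$-direction. Then the remaining fibers contribute the $(-1)$-classes $\lambda$ and $\alpha-\lambda$, each $\mathrm{MV}(\Theta_0,\Theta_1)$ times.*

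*(d) Suppose that $Q=2\Delta_2$. Then there are $\delta$ further fibers, each with two components of class $\alpha/2$. Here $\delta$ is the length of the Newton segment of the determinant of the conic, less $\ell_m$ for each vertex coefficient $c_m$ that divides it.*

*Proof.* If $Q$ is a segment, $\tilde S$ is the preimage of the curve $C=\{f_v(x,t)=0\}$ under a toric morphism. The fibers over points of the torus are irreducible. Those over boundary points are the stated chains. The value of $\chi(C)$ follows from (T1).

If $Q$ is a polygon, the general fiber over $B_i$ is irreducible of genus $\ell^*(Q)$. It is also rational, so (T3) applies. Case (a) describes the divisor of $t$.

Now let $t_0\in\mathbb C^*$. Distinct coefficients $c_m$ have no common zero in $\mathbb C^*$, and their zeros are simple. The fiber over $t_0$ can therefore contain a boundary curve only if a vertex coefficient vanishes. The other coefficients then take independent generic values, so (T1) applies to the rest of the fiber. This gives (b).

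Suppose next that no vertex coefficient vanishes. The fiber is then reducible only if $f_v(x,y,t_0)$ factors.

In width one, factorisation means that $A$ and $A'$ have a common root $x_0\in\mathbb C^*$. This is impossible if one of them has a single term in $x$. Otherwise (T2) counts the pairs $(x_0,t_0)$, and by genericity none of them lies over a zero of a vertex coefficient. Since the common zeros are simple, each line $x=x_0$ is a reduced component that meets the rest of the fiber once. It is thus a $(-1)$-curve, which gives (c).

For $2\Delta_2$, the fiber is a plane conic that avoids the three fixed points. Because $\tilde S$ is smooth, a singular conic consists of two distinct lines and occurs at a simple zero of the determinant. The determinant vanishes at the zeros of a vertex coefficient only if the two adjacent mixed coefficients are identically zero. That vertex coefficient then divides it exactly once. This gives (d). ∎

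Theorem 2 gives each fiber as an explicit tree, and the self-intersections not yet fixed follow from $\Gamma\cdot(\text{fiber})=0$. To list the $(-1)$-classes, pick a $(-1)$-curve $E$ and record $[E]$ and $\alpha-[E]$. Contract $E$, replace each $[\Gamma]$ by $[\Gamma]+(\Gamma\cdot E)[E]$, and continue.

The blow-ups in $\tilde S\to S$ produce only the records $0$ and $\alpha$, which we discard. What remains is $\mu_S$.

### 3.4 The remaining matter

It remains to treat the classes with $D_v\cdot w=0$ for all vertical $v$. These are classes of curves on $Y_F$. They include all singlets, and all matter charged only under the gauge factors on non-toric curves.

**Theorem 3.** *If such a class has $n_w\neq0$, then it is congruent modulo $f$ to a class $\beta\in\mathrm{Pic}\,Y_F$ for which*

$$\beta\ \text{and}\ f-\beta\ \text{are effective},\qquad\beta\cdot(f-\beta)=2. \tag{3.3}$$

*The multiplicities are given by (3.4), (3.7) and (3.8) below.*

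The matter in question may sit over the curves $B_i$, where the fiber is no longer a curve in $Y_F$. The first step of the proof removes this difficulty.

*Proof.* By (H3), each top contains a point with $k_v=1$. Choose one in each top. Together with the boundary points of $F$, these define a smooth $Y_F$-bundle $Y_0\to B$.

The equation of $X$ defines an anticanonical hypersurface $X_0\subset Y_0$ birational to $X$. The dualizing sheaf of $X_0$ is generated by the residue three-form. This form is regular on $X$, so it has no pole along any divisor over $X_0$. Hence $X_0$ is normal with canonical singularities.

Let $\varphi:X'\to X_0$ be a $\mathbb Q$-factorial terminalisation. It is related to $X$ by flops over $B$, and so it is smooth [19]. It is also flat over $B$, since no divisor lies over a point. In particular, $\varphi$ is an isomorphism over the generic point of every curve in a fiber of $X_0$.

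Choose a class on $X'$ with image $w$ and non-zero GV invariant. Shift it by a multiple of $f$ so that its volume lies strictly between $0$ and that of $f$. By (D1) it is the class of a stable sheaf $\mathcal F$ with $\chi(\mathcal F)=1$. Being simple, $\mathcal F$ is a sheaf on one scheme-theoretic fiber $X'_b$. It has a section, whose image is $\mathcal O_Z$ for a proper subscheme $Z\subset X'_b$.

The curve $X'_b$ has trivial dualizing sheaf. Also $h^0(\mathcal O_{X'_b})=1$, because $R^1\pi_*\mathcal O_{X'}\cong K_B$ is locally free [19]. By duality,

$$h^1(\mathcal O_Z)=\dim\mathrm{Hom}(\mathcal O_Z,\mathcal O_{X'_b})=0,$$

so $\chi(\mathcal O_Z)\ge1$. Proper subsheaves of $\mathcal F$ have $\chi\le0$. Therefore $\mathcal F=\mathcal O_Z$ and $h^0(\mathcal O_Z)=1$.

Let $Z_0$ be the scheme-theoretic image of $Z$. It lies in an anticanonical curve of $Y_F$ and has $h^0(\mathcal O_{Z_0})=1$. Its divisorial part $Z_1$ has class $\beta=\varphi_*[Z]$.

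The pullback of a horizontal toric divisor of $Y_0$ differs from the corresponding $D_u$ only by vertical divisors $D_v$. Hence $\beta\equiv w \bmod f$. In particular $\beta\neq0,f$, and both $\beta$ and $f-\beta$ are effective.

On $Y_F$ we have $h^1(\mathcal O_{Z_1})=h^0(\beta-f)=0$. So

$$1\le\chi(\mathcal O_{Z_1})\le\chi(\mathcal O_{Z_0})\le1.$$

Riemann–Roch gives $\chi(\mathcal O_{Z_1})=\frac12\beta\cdot(f-\beta)$, which proves (3.3).

We now solve (3.3), identifying $\beta$ with $f-\beta$.

If $f\cdot\beta=0$, then $\beta$ is a root, a chain of $(-2)$-curves that come from the interior of one edge of $F$. Let $v$ be a lattice point interior to that edge. Theorem 1(a), Weyl invariance and (T1) give

$$n_\beta=2\ell^*(\Theta_v)-2,\qquad-2\ell(\Theta_v),\qquad\text{or}\quad0, \tag{3.4}$$

according as $\Theta_v$ is a polygon, a segment or a point.

For the other solutions, first let $Y_F\neq\mathbb F_0,\mathbb F_2$. Then $Y_F$ is an iterated blow-up of $\mathbb P^2$, with line class $H$ and total transforms $E_1,\dots,E_k$, where $k\le6$. For $\beta=aH-\sum a_iE_i$, condition (3.3) reads

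$$(a-1)(a-2)=\sum a_i(a_i-1),\qquad0\le a\le3.$$

We may take $a\le1$. The solutions with $f\cdot\beta>0$ are then

$$\beta=E_i\qquad\text{or}\qquad\beta=H-\sum_{i\in I}E_i,\quad|I|\le2. \tag{3.5}$$

Call their multiplicities $m_i$ and $\nu_I$ respectively. For $k=6$ the class $H$ is the complement of a root, and we count it with the roots.

Move all the known terms of (3.1) to one side, and define

$$R(J)=d^4K_B^2+3(\pi_*J^2)^2-4dJ^3-\tfrac12\sum{}'\,n_w(J\cdot w)^2(d-J\cdot w)^2. \tag{3.6}$$

The primed sum runs over the classes with $0<J\cdot w<d$ given by Theorem 1 and (3.4). It is finite, and $R$ is a polynomial on the Kähler cone.

Write $J|_{Y_F}=hH-\sum e_iE_i$. These variables range over an open set, and (3.1) becomes

$$R=\sum_im_i\,e_i^2\Big(3h-e_i-\sum_je_j\Big)^2+\sum_I\nu_I\Big(h-\sum_{i\in I}e_i\Big)^2\Big(2h-\sum_{j\notin I}e_j\Big)^2 .$$

Let $[\,\cdot\,]$ denote a coefficient of $R$. Put $T_0=\sum_I\nu_I$ and $T_i=\sum_{I\ni i}\nu_I$. Comparing the coefficients of $e_i^4$, $h^4$, $h^3e_i$ and $e_i^2e_j^2$ gives

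$$\begin{aligned}
m_i&=\tfrac14[e_i^4],\qquad T_0=\tfrac14[h^4],\qquad T_i=-\tfrac14[h^3e_i]-T_0,\\
\nu_{ij}&=\tfrac12\big(m_i+m_j+T_i+T_j-[e_i^2e_j^2]\big),\\
\nu_i&=T_i-\sum_{j\ne i}\nu_{ij},\qquad\nu_\emptyset=T_0-\sum_i\nu_i-\sum_{i<j}\nu_{ij}.
\end{aligned} \tag{3.7}$$

Finally, let $Y_F=\mathbb F_0$ or $\mathbb F_2$. Use an isotropic basis of $\mathrm{Pic}\,Y_F$ with $f=(2,2)$. For $\beta=(a,a')$, condition (3.3) gives $(a-1)(a'-1)=0$. The solutions other than roots are $(1,0)$, $(0,1)$ and $(1,1)$.

Let $\xi,\eta$ be the volumes of the first two classes. Then

$$R=\nu_1\xi^2(\xi+2\eta)^2+\nu_2\eta^2(2\xi+\eta)^2+\nu_3(\xi+\eta)^4,$$

where $\nu_1=n_{(1,0)}$, $\nu_2=n_{(0,1)}$ and $\nu_3=\frac12n_{(1,1)}$. Comparing coefficients,

$$\nu_3=2[\xi^4]+2[\eta^4]-\tfrac12[\xi^2\eta^2],\qquad\nu_1=[\xi^4]-\nu_3,\qquad\nu_2=[\eta^4]-\nu_3. \tag{3.8}$$

This completes the proof. ∎

The full rule therefore has three steps.

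1. List the $(-1)$-classes and the values of $\chi(C)$ using Theorem 2.
2. Form their Weyl orbits, with the multiplicities given by Theorem 1.
3. Obtain the remaining weights from (3.4) and (3.6)–(3.8).

## 4. Examples

### 4.1 Two known spectra

**(i) $G_2$ on a curve of self-intersection $n$.** In Tate form, the divisor of the short root is ruled over the curve

$$x^3+a_{2,1}x^2+a_{4,2}x+a_{6,3}=0.$$

With no other tops present, the coefficients have degrees $n+4$, $2n+8$ and $3n+12$. Hence $\ell^*(\Theta)=(n+3)+(2n+7)$, and $n_\alpha=2(3n+10)-2$. This is the spectrum $(3n+10)\,\mathbf 7$ listed in [1].

**(ii) $U(1)$ with charge three.** Take $Y=\mathbb F_1\times B$ with $B$ del Pezzo, and $J=hH-eE$. Then $J^3=0$ and $\pi_*J^2=-(h^2-e^2)K_B$, so

$$R=K_B^2\big[(3h-e)^4+3(h^2-e^2)^2\big].$$

Equation (3.7) gives $K_B^2$, $6K_B^2$ and $15K_B^2$ hypermultiplets in the classes $E$, $H-E$ and $H$. These have charges 3, 2 and 1, in agreement with [5]. By Theorem 3, no choice of tops produces any other singlet charge under this U(1).

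### 4.2 The tensor matter of $SU(N)$

Suppose that $Y$ is smooth, that $-K_Y$ is nef, and that every vertical ray projects to one of the $b_j$. Let the top over a curve of self-intersection $n$ be a polygon $P$ with $N\ge5$ boundary lattice points. The gauge factor is then $SU(N)$, and the boundary of $P$ is its affine Dynkin diagram [3].

**Corollary.** *If $P=2\Delta_2$, there are $n+2$ half-hypermultiplets in the $\mathbf{20}$ and none in the $\mathbf{15}$. Otherwise there are $n+2$ two-index antisymmetric tensors and no three-index tensors.*

So for all sixteen fibers, $r$ in (1.2) is either $0$ or $n+2$. The $\mathbf{35}$ of $SU(7)$ and the $\mathbf{56}$ of $SU(8)$ never occur in this class of models. The exceptional $SU(6)$ top for the Tate fiber appears in [7].

*Proof.* On a rational curve, the anomalies allow only fundamentals and two- and three-index antisymmetric tensors [20]. For $N\geq6$ the tensors obey

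$$n_{\Lambda^2}+(N-4)\,n_{\Lambda^3}=n+2.$$

For $N=5$ the two kinds of tensor are conjugate, and their number is $n+2$. It is therefore enough to exhibit the stated tensors when $n+2>0$.

Each triangle in the triangulation of $P$ gives a toric curve of anticanonical degree $n+2$. An interior lattice point of $P$ would then give surfaces in the fibers of $\pi$. By flatness there is none, so (T3) applies to $P$.

The primitive inner normals of $P$ lie in the polygon dual to $F$. Indeed, a unit boundary segment of $P$ spans a cone with a point of $F$, and by nefness the linear function equal to $-1$ on these three generators is at least $-1$ on the whole top.

Now consider the triangle with base $k$ and height one. Its normals are $(0,1)$, $(1,0)$ and $(-1,-k)$. For $k\ge3$ their convex hull contains $(0,-1)$ in its interior, which is impossible in a reflexive polygon. Since $N=k+2\ge5$, this triangle is excluded. So $P$ is either a trapezoid of width one or $2\Delta_2$.

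In both cases the triangulation contains a diagonal of a unit parallelogram. This diagonal gives $n+2$ curves in $X$ of the same class $w$. The class has $D_v\cdot w=-1$ at the two ends of the diagonal and $+1$ at the other two corners. The curves are $(-1)$-curves of a ruled divisor, so $n_w\geq n+2$ by Theorem 1.

Reading these labels around the boundary of $P$, we find a weight of $\Lambda^2$ or its conjugate for a trapezoid. For $2\Delta_2$ we find a weight of the $\mathbf{20}$. ∎

### 4.3 A model with $SU(6)$ and $\mathbb Z_3$ charges

Let $\nabla$ be the convex hull of the following points:

- $(-1,-1,0,0)$, $(1,0,0,0)$ and $(0,1,0,0)$, with coordinates $x_1,x_2,x_3$;
- $v_0=(0,0,1,0)$, $v_1=(0,2,1,0)$ and $v_2=(2,2,1,0)$;
- $(0,0,0,1)$ and $(-1,-1,-1,-1)$.

The base is $\mathbb P^2$ and the fiber is a plane cubic. Over a line $z=0$ there is a top $P=2\Delta_2$. Triangulate $P$ by joining the midpoints $u_{01},u_{12},u_{20}$ of its edges. Before resolution, the equation is

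$$\begin{aligned}0={}&c_0x_1x_2x_3+c_2x_2^2x_3+c_3x_3^2x_1+c_5x_2x_3^2+c_8x_3^3\\&+z^2\big(c_1x_1^2x_2+c_4x_1x_2^2+c_6x_1^2x_3+c_7x_2^3\big)+z^4c_9x_1^3,\end{aligned}$$

where $c_0,\dots,c_9$ have degrees $3,2,2,3,1,2,2,0,2,1$. The variety $Y$ is smooth with $-K_Y$ nef, and $h^{1,1}(X)=7$.

**(i) The midpoints.** Here $Q$ is a unit segment. The only reducible fibers lie over the three zeros of $c_0$ on the line. They give $\frac32\times\mathbf{20}$.

**(ii) The vertices.** Here $Q$ is a trapezoid with parallel sides of lengths 1 and 2, and only case (c) of Theorem 2 contributes. At $v_0$, for instance,

$$f_{v_0}\propto x_1(c_0x_2+c_3x_3)+(c_2x_2^2+c_5x_2x_3+c_8x_3^2).$$

The two Newton polygons are rectangles of sizes $1\times3$ and $2\times2$, with mixed area 8. The vertices $v_1$ and $v_2$ give 6 and 7.

Each line class $\lambda_j$ pairs to $-1$ with $v_j$, to $+1$ with the preceding midpoint, and to $+1$ with one of the $D_{x_i}$. It is a weight of the $\mathbf 6$.

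Put $J=D_{x_1}$. Its degrees on the rulings at $v_0,u_{01},v_1,u_{12},v_2,u_{20}$ are $2,0,1,0,0,0$, and $J\cdot\lambda_j=1,0,0$. Applying the reflections gives the values of $J$ modulo 3 on each orbit.

| Orbit | Multiplicity | Value on two weights | Value on four weights |
|---|---|---|---|
| $\lambda_0$ | 8 | 2 | 1 |
| $\lambda_1$ | 6 | 0 | 2 |
| $\lambda_2$ | 7 | 1 | 0 |

The three orbits therefore have different $\mathbb Z_3$ charges.

**(iii) The singlets.** The class $J$ is pulled back from the $\mathbb P^2$-bundle $Y_0$ and is nef on the fibers, so (3.6) applies by continuity. On $Y_0$ we have $J(J+L)^2=0$ and $[X_0]=3J+5L$, where $L$ is the line class of the base. This gives $d=3$, $J^3=-1$ and $\pi_*J^2=-L$. The first three terms of (3.6) sum to $744$.

A known state contributes to the last term when $J\not\equiv0\bmod3$. There are $48+24+14$ such states in the fundamentals and $\frac32\cdot8=12$ in the $\mathbf{20}$. From these we subtract 16 vectors. Hence

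$$4\nu_\emptyset=744-4(86+12-16),\qquad\nu_\emptyset=104.$$

With a suitable labelling of the $\mathbb Z_3$ charges, the charged spectrum is

$$\tfrac32\,\mathbf{20}_0+8\cdot\mathbf 6_0+6\cdot\mathbf 6_1+7\cdot\mathbf 6_2+104\cdot\mathbf 1_1 .$$

There is an independent check. The polyhedron $\Delta$ has 57 lattice points, five of which are interior to facets, and the correction term in Batyrev's formula [14] vanishes. So $h^{2,1}=57-5-5=47$, and

$$H-V=30+126+104+48-35=273,$$

as required for $T=0$. The method of [1] would give (1.2) with $n=1$ and $r$ undetermined, and none of the $\mathbb Z_3$ charges.

## 5. Discussion

We have shown that, under (H1)–(H3), a triangulated reflexive polyhedron determines the charged spectrum by a finite rule. The input is the standard dictionary (D1)–(D3), and everything else has been derived from it. In terms of curve counting, the rule gives the genus zero GV invariants of all fibral classes outside $\mathbb Zf$, in every degree. Previously these were obtained for a given model order by order [10,11].

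Theorem 3 also explains why Chern–Simons matching can always be completed in this setting. Once the matter charged under the tops is known, the remaining weights lie in the list (3.5) or its analogue for $\mathbb F_0$ and $\mathbb F_2$, apart from the known roots. Their contributions to (3.1) are linearly independent.

Some cases are not covered. We have not treated non-flat fibers, which carry superconformal matter, nor singular bases or twisted algebras. When $-K_Y$ is not nef, the smoothness of the ruled divisors must be checked. When $H^2(X)$ is not spanned by toric divisors, we obtain only the charges that those divisors measure.

The proof of Theorem 1 uses only the smoothness of the ruled divisors and the flatness of the fibration. It therefore applies to complete intersections as well, and it would be useful to find the analogues of Theorems 2 and 3 for them.

## References

1. P. Candelas, E. Perevalov and G. Rajesh, hep-th/9707049.
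2. P. Candelas and A. Font, hep-th/9603170.
3. V. Bouchard and H. Skarke, hep-th/0303218.
4. F. Abbasi, R. Nally and W. Taylor, arXiv:2511.10601.
5. D. Klevers, D. K. Mayorga Peña, P.-K. Oehlmann, H. Piragua and J. Reuter, arXiv:1408.4808.
6. V. Braun, T. W. Grimm and J. Keitel, arXiv:1306.0577; J. Borchmann, C. Mayrhofer, E. Palti and T. Weigand, arXiv:1307.2902; W. Buchmüller, M. Dierigl, P.-K. Oehlmann and F. Ruehle, arXiv:1709.06609.
7. Y.-C. Huang and W. Taylor, arXiv:1805.05907.
8. T. W. Grimm, A. Kapfer and J. Keitel, arXiv:1305.1929; see also F. Bonetti and T. W. Grimm, arXiv:1112.1082.
9. L. B. Anderson, I. García-Etxebarria, T. W. Grimm and J. Keitel, arXiv:1406.5180.
10. A.-K. Kashani-Poor, arXiv:1912.10009.
11. P.-K. Oehlmann and T. Schimannek, arXiv:1912.09493.
12. E. Witten, hep-th/9603150; S. Katz, D. R. Morrison and M. R. Plesser, hep-th/9601108.
13. K. Intriligator, D. R. Morrison and N. Seiberg, hep-th/9702198; P. S. Aspinwall, S. Katz and D. R. Morrison, hep-th/0002012.
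14. V. V. Batyrev, alg-geom/9310003.
15. N. MacFadden and E. Sheridan, arXiv:2512.14817.
16. D. N. Bernstein, Funct. Anal. Appl. **9** (1975) 183; A. G. Khovanskii, Funct. Anal. Appl. **11** (1977) 289 and **12** (1978) 38.
17. S. Rabinowitz, Ars Combin. **28** (1989) 83.
18. S. Katz, math/0601193.
19. J. Kollár and S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998, Chapter 6; J. Kollár, Ann. Math. **123** (1986) 11.
20. V. Kumar, D. S. Park and W. Taylor, arXiv:1011.0726; D. R. Morrison and W. Taylor, arXiv:1106.3563.
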